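# Comment on Counterfactuals between Pre- and Post-Selection: No Probability Rule Escapes the Sharp–Shanks Objection

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kastner argued that the Aharonov–Bergmann–Lebowitz (ABL) rule cannot support Mohrhoff's claims about unperformed measurements. The objection is extended here to every probability rule, and its size is determined. A rule may depart from the Born probabilities, give weight to results that exclude the actual post-selection, or depend on final outcomes that did not occur. For any observable with $n$ outcomes, these three defects add up to at least $1-9n^{-1/4}$, and the exponent is optimal. The worst error of the ABL rule itself is exactly $(n-1)/(1+\sqrt{n-1})^2$. For two outcomes, the least error of any time-symmetric rule is exactly $1/8$, half that of the ABL rule.

&nbsp;

Mohrhoff [1] applies the ABL rule [2] to measurements that might have been made between a pre-selection and a post-selection, but were not. Kastner [3] objected that the post-selection is not cotenable with such a measurement: had it been made, the final result might have been different. She also defended the proofs of Sharp and Shanks and others [4] that this use of the rule conflicts with the Born rule. Vaidman and Mohrhoff dispute the premise of those proofs [5], and the discussion has continued since [6].

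The proofs concern one formula, and they do not determine how badly it can fail. A defender of the counterfactual could therefore hope that a better formula would remove the conflict, or at least make it small. Exact no-go theorems for joint probabilities [7] do not exclude the second possibility. This Comment excludes it.

Take a Hilbert space of finite dimension $d$, with zero Hamiltonian. Fix an observable $Q$ with nonzero spectral projectors $P_1,\dots,P_n$, where $n\ge2$, and choose a unit vector $e_k$ in the range of each $P_k$. An *experiment* consists of preparing a pure state $a$, leaving it alone, and finally measuring in an orthonormal basis $\mathcal B$. For $b\in\mathcal B$ and a set $S$ of outcomes of $Q$, write

$$c_b=|\langle b|a\rangle|,\quad A_k(b)=\langle b|P_k|a\rangle,\quad P_S=\sum_{k\in S}P_k,\quad \pi(S)=\langle a|P_S|a\rangle,$$

and let $\pi_k=\pi(\{k\})$. The final result is $b$ with probability $c_b^2$, and results with $c_b=0$ are omitted from all sums. Completeness of $\mathcal B$ gives

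$$\sum_b\langle a|b\rangle\langle b|P_S|a\rangle=\pi(S),\qquad \sum_b|\langle b|P_S|a\rangle|^2\le\pi(S).\tag{1}$$

With the formula left open, the disputed claim reads:

**Statement M:** This system was prepared in $a$ and found in $b$. If $Q$ had been measured in between, with those two results kept, the outcome would have been $k$ with probability $R(k|a,b,\mathcal B)$.

A *rule* is any assignment of such probability distributions $R$, with states regarded as rays. It may be tailored to $Q$, and it need not be linear, continuous or time-symmetric. The ABL rule is $R(k)\propto|A_k(b)|^2$.

Suppose that Kastner's experimenter, Dr. X, asserts Statement M of every run in his notebook. He is then saying that, had he measured $Q$ in all of them, an outcome in $S$ would have occurred with expected frequency

$$\bar R(S)=\sum_b c_b^2\,R(S|a,b,\mathcal B).$$

Quantum theory gives this frequency as $\pi(S)$. Hence the first requirement, which is the premise of Sharp and Shanks.

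**Requirement E:** $\bar R(S)=\pi(S)$. The *error* $E$ of a rule is the supremum of $|\bar R(S)-\pi(S)|$ over experiments and sets $S$. By passing to complements, it is also the supremum of $\pi(S)-\bar R(S)$.

Next, let $Z(a,b)$ be the set of $k$ with $A_k(b)=0$. After an ideal measurement with such an outcome, the result $b$ is impossible. Dr. X cannot both keep $b$ and allow these outcomes.

**Requirement I:** The rule gives no weight to $Z(a,b)$. Its *impossible weight* $I$ is the supremum over experiments of $\sum_b c_b^2\,R(Z(a,b)|a,b,\mathcal B)$.

This is much weaker than cotenability. Cotenability demands that $b$ would certainly have recurred, whereas Requirement I demands only that it could have. Lastly, Mohrhoff's probabilities are fixed by $Q$ and the two actual results.

**Requirement D:** The rule does not depend on the other members of $\mathcal B$. Its *dependence* $D$ is the supremum of $|R(S|a,b,\mathcal B)-R(S|a,b,\mathcal B')|$ over $a$, $b$, $S$ and bases $\mathcal B,\mathcal B'$ containing $b$. When $D=0$ we write $R(k|a,b)$.

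Each of $E$, $I$ and $D$ lies between 0 and 1, and any two can vanish together:

- The ABL rule has $I=D=0$.
- The rule $R(k)=\pi_k$, which ignores the post-selection, has $E=D=0$.
- A flow rule of the kind introduced by Aaronson has $E=I=0$ [8].

The main result is that the three cannot be made small together.

**Statement 1:** *For every observable with $n$ outcomes, every rule satisfies*

$$E+I+D\ \ge\ 1-9\,n^{-1/4}.\tag{2}$$

*The exponent is optimal: the rule*

$$R_*(k|a,b)=\frac{\sqrt{\pi_k}\,|A_k(b)|}{\sum_j\sqrt{\pi_j}\,|A_j(b)|}\tag{3}$$

*has $I=D=0$ and $E\le1-\tfrac13n^{-1/4}$.*

Mix the three rules listed above with weights $w_1,w_2,w_3$ summing to one. The mixture has $E\le w_1$, $I\le w_2$ and $D\le w_3$. So for large $n$, inequality (2) describes the whole trade-off. A total defect of nearly one can be distributed in any proportions, but it cannot be avoided.

*Proof of (2).* The idea is to arrange that nearly all the outcomes compatible with $b$ lie in a set of small Born probability, while $a$ and $b$ do not reveal which ones are the exceptions.

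There is nothing to prove unless $n>9^4$. Let $q$ be the largest power of 2 with $n_0:=(q^2+q)^2-1\le n$. Then $q\ge8$. Consider the affine space $\mathbb F_q^3$, and define two sets:

- $\Lambda$ is the set of its $q^2(q^2+q+1)$ lines. Each line has $q$ points, each point lies on $J=q^2+q+1$ lines, and two distinct points lie on exactly one common line.
- $T$ is the set of the $q^3-1$ nontrivial characters of its additive group. These take the values $\pm1$.

Since $|\Lambda|+|T|=n_0$, we may use $K=\Lambda\cup T$ to label $n_0$ of the outcomes of $Q$. Prepare

$$a=n_0^{-1/2}\sum_{k\in K}e_k .$$

Every subset of $K$ of size $|T|$ has Born probability $\delta=|T|/n_0\le1/q$.

For each point $z$, define [9]

$$f_z=\sum_{\ell\ni z}e_\ell+\sum_{\chi\in T}\chi(z)\,e_\chi .$$

If $z\ne z'$, the lines contribute $+1$ to $\langle f_z|f_{z'}\rangle$ and the characters contribute $-1$. The normalized vectors $b_z=f_z/\|f_z\|$ are therefore orthonormal. Extend them to a basis $\mathcal B$.

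Each $p_z=|\langle b_z|a\rangle|^2$ is positive, since the coefficients of $f_z$ sum to at least $J-1$. Also, $\sum_zf_z=q\sum_{\ell\in\Lambda}e_\ell$, so the span of the $b_z$ contains the unit vector $u=|\Lambda|^{-1/2}\sum_\ell e_\ell$. Hence

$$\sum_zp_z\ \ge\ |\langle u|a\rangle|^2=1-\delta.\tag{4}$$

For a permutation $\sigma$ of $K$, let $U_\sigma$ send $e_k$ to $e_{\sigma(k)}$ and fix the orthogonal complement of these vectors. It fixes $a$. In the experiment $(a,U_\sigma\mathcal B)$, the result $U_\sigma b_z$ therefore has probability $p_z$.

For each ray $b$ not orthogonal to $a$, choose one basis containing it, and let $R_0(\cdot|b)$ be the distribution that the rule gives for that basis. Put

$$G_{\sigma,z}=\sigma(T)\cup Z(a,U_\sigma b_z).$$

Using the definitions of $D$, $I$ and $E$ in turn, we have for every $\sigma$

$$\sum_zp_z\,R_0(G_{\sigma,z}|U_\sigma b_z)\ \le\ D+I+\bar R(\sigma(T))\ \le\ D+I+E+\delta,\tag{5}$$

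where $\bar R$ refers to the experiment $(a,U_\sigma\mathcal B)$.

Now choose $\sigma$ uniformly at random, fix $z$, and condition on the vector $f=U_\sigma f_z$. This fixes the distribution $R_0(\cdot|U_\sigma b_z)$. An outcome $k$ falls under one of three cases.

- If $\langle e_k|f\rangle=0$, then $k\in Z(a,U_\sigma b_z)$.
- If $\langle e_k|f\rangle=-1$, then $k\in\sigma(T)$, since only characters have negative coefficients.
- If $\langle e_k|f\rangle=+1$, then $\sigma^{-1}(k)$ is uniformly distributed over the positions where $f_z$ equals $+1$. These are $J$ lines and at least $q^3/2-1$ characters. So $k\notin\sigma(T)$ has probability at most $J/(J+q^3/2-1)\le2/q$.

In every case, $k$ belongs to $G_{\sigma,z}$ with conditional probability at least $1-2/q$. The mean of $R_0(G_{\sigma,z}|U_\sigma b_z)$ over $\sigma$ is thus at least $1-2/q$. Averaging (5) and using (4),

$$E+I+D\ \ge\ (1-\delta)(1-2/q)-\delta\ \ge\ 1-4/q.\tag{6}$$

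By the maximality of $q$, we have $n^{1/4}<2q+1\le9q/4$, which gives (2). ∎

*Proof of the bound for (3).* Clearly $I=D=0$. Fix an experiment and a set $S$, and now let $\delta=1-\pi(S)$. Put $y=n^{-1/4}$ and $t=y^2/2$. Let $G$ consist of those $k\in S$ with $\sqrt{\pi_k}\ge t$. The discarded outcomes have total probability at most $nt^2=1/4$, so $g:=\pi(G)\ge3/4-\delta$. Define

$$x_b=|\langle b|P_G|a\rangle|,\qquad Y_b=\sum_{k\notin S}\sqrt{\pi_k}\,|A_k(b)| .$$

By the triangle inequality, $R_*(S|a,b)\ge tx_b/(tx_b+Y_b)$ whenever $x_b>0$. From (1) and the Cauchy–Schwarz inequality,

$$g\le\sum_bc_bx_b\le1,\qquad \sum_bx_b^2\le g,\qquad \sum_bc_bY_b\le\sum_{k\notin S}\pi_k=\delta .$$

Hölder's inequality gives

$$g\le\sum_bc_bx_b\le\Big(\sum_bc_b^{3/2}x_b^{1/2}\Big)^{2/3}g^{1/3},$$

so $\sum_bc_b^{3/2}x_b^{1/2}\ge g$. Applying Cauchy–Schwarz to the terms with $x_b>0$,

$$g^2\le\Big(\sum_b\frac{c_b^2x_b}{tx_b+Y_b}\Big)\Big(\sum_bc_b(tx_b+Y_b)\Big)\le\bar R_*(S)\,(1+\delta/t).$$

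For any real $s$, it follows that $\bar R_*(S)\ge2sg-s^2(1+\delta/t)$. Take $s=y/3$, so that $s^2/t=2/9$. Since $y\le1$,

$$\delta+\bar R_*(S)\ \ge\ \frac y2-\frac{y^2}9+\delta\Big(1-\frac{2y}3-\frac29\Big)\ \ge\ \frac y3.\tag{7}$$

The left side equals $1-[\pi(S)-\bar R_*(S)]$, which proves the bound. ∎

The constants in Statement 1 have not been optimized. The construction is already informative at $q=4$: the first inequality in (6) then gives $E+I+D\ge5/19$ for every $n\ge399$.

So far we have seen that any rule which keeps $b$ possible, and uses only the actual results, must sometimes be almost maximally wrong. For the particular rule that Mohrhoff uses, the failure can be computed exactly.

**Statement 2:** *Let $S$ contain $m\ge1$ outcomes and have Born probability $\pi$. The ABL rule satisfies*

$$\bar R(S)\ \ge\ \frac{\pi^2}{\pi+m(1-\pi)},\tag{8}$$

*and its error is*

$$E_{\rm ABL}=\frac{n-1}{(1+\sqrt{n-1})^2}.\tag{9}$$

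*Proof.* Put $M=\pi+m(1-\pi)$, and now let

$$x_b=|\langle b|P_S|a\rangle|,\qquad Y_b=\sum_{k\notin S}|A_k(b)|^2 .$$

Since $\sum_{k\in S}|A_k(b)|^2\ge x_b^2/m$, the ABL probability of $S$ is at least $x_b^2/(x_b^2+mY_b)$. By (1) and Cauchy–Schwarz,

$$\pi^2\le\Big(\sum_bc_bx_b\Big)^2\le\Big(\sum_b\frac{c_b^2x_b^2}{x_b^2+mY_b}\Big)\sum_b(x_b^2+mY_b)\le\bar R(S)\,M .$$

This is (8). It gives

$$\pi-\bar R(S)\le\frac{m\pi(1-\pi)}{M}\le\frac m{(1+\sqrt m)^2},$$

where the second inequality is an equality at $\pi=\sqrt m/(1+\sqrt m)$. The last expression increases with $m$, and only $m\le n-1$ matters. So the right side of (9) is an upper bound.

To attain it, take $m=n-1$ and $S=\{1,\dots,m\}$. For $0<\pi<1$, set

$$u=m^{-1/2}\sum_{k\in S}e_k,\qquad a=\sqrt\pi\,u+\sqrt{1-\pi}\,e_n .$$

The equation $\pi(1+m\tau^2)=M(1+\tau)$ has real roots $\tau_1,\tau_2$ with product $-(1-\pi)/\pi$. Hence the unit vectors $b_i\propto\sqrt{1-\pi}\,u+\tau_i\sqrt\pi\,e_n$ are orthogonal, and their span contains $a$. Extend them to a basis.

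With $x_i=\langle b_i|P_S|a\rangle$, we have $A_k(b_i)=x_i/m$ for $k\in S$, and $A_n(b_i)=\tau_ix_i$. Therefore

$$\bar R(S)=\sum_i\frac{x_i^2(1+\tau_i)^2}{1+m\tau_i^2}=\frac\pi M\sum_ix_i^2(1+\tau_i)=\frac{\pi^2}M,$$

the last step being the first identity in (1). Choosing $\pi=\sqrt m/(1+\sqrt m)$ proves (9). ∎

The ABL error is thus $1/4$ for two outcomes, and approximately $1-2/\sqrt n$ for many. By Statement 1, a better formula can widen the gap below 1 to order $n^{-1/4}$, and no further.

One might instead give up Requirement I and keep only the time symmetry that motivated the proposal. Call a rule with $D=0$ *time-symmetric* if $R(k|a,b)=R(k|b,a)$. One might also give up Requirement D, and let the rule consult both $\mathcal B$ and the basis $\mathcal A$ from which $a$ was selected. Time symmetry then means invariance under the exchange of $(a,\mathcal A)$ with $(b,\mathcal B)$, and the suprema defining $E$ and $I$ range over $\mathcal A$ too. Neither retreat restores the Born probabilities.

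**Statement 3:**

*(i) For $n=2$, the least error of a time-symmetric rule is $1/8$, whether or not it may consult the bases. This value is attained with $I=D=0$.*

*(ii) Every time-symmetric rule with $D=0$ has $E\ge\frac12-\frac2{\sqrt n}$, and some such rule has $E\le\frac12-\frac1{4\sqrt d}$.*

*(iii) If $n\ge2^N$, every time-symmetric rule, even one that consults both bases, has $E\ge\frac12-\frac32e^{-N/72}$. Some such rule has $I=0$ and $E\le\frac12$.*

*Proof of the lower bounds.* Suppose that $(a,b)$ is a random pair of states, with attached sets of outcomes $S_a$ and $S_b$. Suppose that, given $a$, the state $b$ is distributed as the result of a final measurement on $a$, and likewise with the roles exchanged. The measurement may be chosen at random if $D=0$. Otherwise we use two fixed bases.

Write $\langle\cdot\rangle$ for the mean, and $\pi_a,\pi_b$ for the Born distributions of $Q$ in the two states. A time-symmetric rule assigns the pair a single distribution $R$, for which

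$$\langle R(S_a)\rangle\ge\langle\pi_a(S_a)\rangle-E,\qquad \langle R(S_b)\rangle\ge\langle\pi_b(S_b)\rangle-E .$$

The sum $R(S_a)+R(S_b)$ is at most 1 when the sets are disjoint, and at most 2 otherwise. Hence

$$2E\ \ge\ \langle\pi_a(S_a)\rangle+\langle\pi_b(S_b)\rangle-1-\Pr(S_a\cap S_b\ne\emptyset).\tag{10}$$

For (i), regard $e_1,e_2$ as the spin states along an axis. Let $\mathcal A$ and $\mathcal B$ be spin bases along directions tilted from it by $-60^\circ$ and $+60^\circ$ in one plane, extended arbitrarily to the whole space [10]. Choose $a$ uniformly from the two spin states of $\mathcal A$, and measure in $\mathcal B$. Let $S_a$ and $S_b$ be the single outcomes with the same labels, up or down, as $a$ and $b$. Both Born probabilities are $3/4$, and the labels agree with probability $1/4$. So (10) gives $E\ge1/8$.

For (iii), take $N$ independent copies of this arrangement, labelling $2^N$ outcomes of $Q$ by binary strings. Let $S_a$ consist of the strings that differ from the label of $a$ in fewer than $N/3$ places, and define $S_b$ likewise. In either state, each bit of the outcome of $Q$ differs from the label with probability $1/4$. Each bit differs between the two labels with probability $3/4$, and the sets can meet only if the labels differ in fewer than $2N/3$ places.

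Hoeffding's inequality [11] bounds each of $1-\pi_a(S_a)$, $1-\pi_b(S_b)$ and $\Pr(S_a\cap S_b\neq\emptyset)$ by $e^{-N/72}$. Substitution in (10) gives (iii).

For (ii), let $q$ be a prime power such that $m=q+1$ satisfies $m^2\le n$. Fix a set $K$ of $m^2$ outcomes. For each $m$-element subset $S\subset K$, define

$$a_S=\frac1{\sqrt q}\Big(\sum_{k\in S}e_k-\frac1m\sum_{k\in K}e_k\Big).$$

Direct calculation gives

$$\langle a_S|a_{S'}\rangle=\frac{|S\cap S'|-1}{q},\qquad \langle a_S|P_S|a_S\rangle=1-\frac1m .$$

Delete one point, and all lines through it, from a projective plane of order $q$. There remain $q^2+q$ points and $q^2$ lines, each of size $m$, any two of which meet in exactly one point. Identify these points with $K\setminus S$ by a uniformly random bijection.

The $q^2$ lines $S'$ then give orthonormal states $a_{S'}$, each having overlap $-1/q$ with $a_S$. A measurement of $a_S$ in a basis containing them yields one of them with certainty. The resulting $S'$ is uniform among the $m$-element subsets disjoint from $S$.

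If $S$ is uniform, the pair $(S,S')$ is therefore exchangeable. Inequality (10) applies with the attached sets $S$ and $S'$, and gives $E\ge\frac12-\frac1m$. For $n\ge9$, the largest admissible power of 2 gives $m>\sqrt n/2$. For $n<9$ the claimed bound is negative. ∎

*Proof of the upper bounds.* In a fixed experiment, let $\langle\cdot\rangle$ now denote the mean with weights $c_b^2$. Let

$$W_S=\operatorname{Re}\frac{\langle b|P_S|a\rangle}{\langle b|a\rangle}$$

be the real part of the weak value [12]. It is unchanged when $a$ and $b$ are exchanged. By (1),

$$\langle W_S\rangle=\pi(S),\qquad \langle W_S^2\rangle\le\pi(S).\tag{11}$$

For (i), take $R(k|a,b)=\min\{1,\max\{0,W_k\}\}$. Since $W_1+W_2=1$, this is a probability distribution. It is time-symmetric and has $I=D=0$. Moreover,

$$\pi_1-\bar R(1)\le\big\langle\max\{0,-W_2\}\big\rangle=\frac{\langle|W_2|\rangle-\pi_2}2\le\frac{\sqrt{\pi_2}-\pi_2}2\le\frac18,$$

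and the same holds with 1 and 2 exchanged.

For (ii), choose phases so that $\langle b|a\rangle=c>0$. Let $R$ be the Born distribution of the normalized vector $a+b$. This rule is time-symmetric and has $D=0$. Fix $S$ with $\pi=\pi(S)>0$, and write $W=W_S$. Projecting $P_S(a+b)$ onto $P_Sa$ gives

$$R(S|a,b)\ \ge\ \frac{(\pi+cW)^2}{2\pi(1+c)}\ \ge\ \frac{\pi(1+c)}2+c\,(W-\pi).$$

Let $\mu=\langle c\rangle=\sum_bc_b^3$, so that $d^{-1/2}\le\mu\le1$. Let $v$ be the variance of $c$, and put $\lambda=\frac12-\frac\mu4$. Then

$$v=\sum_bc_b^4-\mu^2\le\mu(\mu^{1/3}-\mu)\le\lambda\mu .$$

The first inequality uses $\sum_b c_b^4\le(\sum_b c_b^3)^{4/3}$. The second uses $\mu^{1/3}\le\frac14+\frac14+\frac{3\mu}4$, a case of the arithmetic–geometric mean inequality. By (11), the variance of $W$ is at most $\pi(1-\pi)$. Therefore

$$\begin{aligned}\pi-\bar R(S)&\le\frac{\pi(1-\mu)}2+\sqrt{v\pi(1-\pi)}\\&\le\frac{\pi(1-\mu)}2+\lambda(1-\pi)+\frac{\pi v}{4\lambda}\ \le\ \lambda\ \le\ \frac12-\frac1{4\sqrt d}.\end{aligned}$$

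For (iii), average a flow rule for $(a,\mathcal B)$ with the same rule for $(b,\mathcal A)$. The average is time-symmetric, has $I=0$, and satisfies $\bar R(S)\ge\pi(S)/2$. ∎

Time symmetry can also be added to the rule (3) without changing its exponent. The average of $R_*(k|a,b)$ and $R_*(k|b,a)$ has $I=D=0$, and by (7) it has $E\le1-\frac16n^{-1/4}$. For nondegenerate $Q$, where $d=n$, the results can be collected as follows. Here $\Theta$ denotes an order of magnitude, with positive constants in both directions.

| Conditions on the rule | Infimum of $E$ for large $n$ |
|---|---|
| $I=D=0$, with or without time symmetry | $1-\Theta(n^{-1/4})$ |
| $D=0$ and time symmetry | $\frac12-\Theta(n^{-1/2})$ |
| Time symmetry, with or without $I=0$ | $\frac12-o(1)$ |
| $I=0$ alone, or $D=0$ alone | $0$ |

Vaidman and Mohrhoff reply to Sharp and Shanks by weighting each $b$ with the probability it would have if $Q$ were measured [5]. The ABL rule then reproduces the Born probabilities, and nothing above contradicts this. That reply rejects Requirement E: it uses the frequencies of an experiment in which $Q$ is measured, instead of those in Dr. X's notebook. The results here apply to the reading that Kastner criticized, on which the probabilities belong to the runs that actually took place and can be summed over them.

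On that reading, the difficulty does not come from the particular form of the ABL rule, or from demanding too much of cotenability. It remains when the formula is arbitrary, when the actual post-selection need only stay possible, and when every requirement is imposed only approximately. Statement 1 assumes nothing about time symmetry, so its conclusion holds whichever view one takes of that question.

&nbsp;

[1] U. Mohrhoff, "What quantum mechanics is trying to tell us," *American Journal of Physics* 68, 728–745 (2000).

[2] Y. Aharonov, P. G. Bergmann and J. L. Lebowitz, "Time symmetry in the quantum process of measurement," *Physical Review* 134, B1410–B1416 (1964).

[3] R. E. Kastner, "Comment on Mohrhoff's 'What Quantum Mechanics is Trying to Tell Us'" (arXiv, 2000; revised 2001). See also her "Time-symmetrised quantum theory, counterfactuals, and 'advanced action'," *Studies in History and Philosophy of Modern Physics* 30, 237–259 (1999).

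[4] W. Sharp and N. Shanks, *Philosophy of Science* 60, 488–499 (1993); O. Cohen, *Physical Review A* 51, 4373–4380 (1995); D. J. Miller, *Physics Letters A* 222, 31–36 (1996).

[5] L. Vaidman, *Physical Review A* 57, 2251–2253 (1998), and "Defending time-symmetrized quantum counterfactuals," quant-ph/9811092; U. Mohrhoff, "Objective probabilities, quantum counterfactuals, and the ABL rule," quant-ph/0006116.

[6] L. Marchildon, "The counterfactual meaning of the ABL rule," quant-ph/0307082, reviews both sides. J. A. Barandes, "The ABL rule and the perils of post-selection," arXiv:2602.07402, gives a recent critique. U. Kadri, "Fixing quantum measurement outcomes with a future boundary," arXiv:2612.10051, notes a departure of the ABL rule from the Born probabilities under a different average, over Haar-random post-selections.

[7] See A. E. Allahverdyan, arXiv:1411.4319, and A. E. Allahverdyan and A. Danageozian, arXiv:1803.06722. Related marginal and eigenstate conditions on joint probabilities are studied by H. F. Hofmann, arXiv:1404.6327.

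For $d\ge3$, the bare impossibility of $E=I=D=0$ is a routine consequence of Gleason's theorem (*Journal of Mathematics and Mechanics* 6, 885 (1957)), and is not claimed as new. If $E=D=0$, the nonnegative function $b\mapsto c_b^2R(k|a,b)$ sums to $\pi_k$ over every basis, so it is a positive quadratic form. It vanishes on the orthogonal complement of $a$, which forces $R(k|a,b)=\pi_k$. This rule violates Requirement I. The argument gives no quantitative bound.

[8] S. Aaronson, "Quantum computing and hidden variables I," quant-ph/0408035. The version needed here has a short proof. Let $N(S)$ be the set of $b\in\mathcal B$ with $A_k(b)\ne0$ for some $k\in S$, and let $\Pi$ project onto its span. Then $\Pi P_Sa=P_Sa$, so $\pi(S)\le\|\Pi a\|\sqrt{\pi(S)}$. That is, $\pi(S)\le\sum_{b\in N(S)}c_b^2$ for every $S$. By the max-flow min-cut theorem, there is a joint distribution $F(k,b)$ with marginals $\pi_k$ and $c_b^2$ that vanishes wherever $A_k(b)=0$. Take $R(k|a,b,\mathcal B)=F(k,b)/c_b^2$.

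[9] Combining a Steiner system with a Hadamard matrix to control inner products is familiar from frame theory. See M. Fickus, D. G. Mixon and J. C. Tremain, "Steiner equiangular tight frames," arXiv:1009.5730, and M. Fickus, J. Jasper, D. G. Mixon and J. D. Peterson, "Hadamard equiangular tight frames," arXiv:1703.05353.

[10] These are the three directions of Wigner's form of Bell's inequality: E. P. Wigner, *American Journal of Physics* 38, 1005 (1970). The lower bound in Statement 3(i) is that argument applied to counterfactual rules, and the lower bound in 3(iii) is its repetition on many copies.

[11] W. Hoeffding, *Journal of the American Statistical Association* 58, 13 (1963). A sum of $N$ independent variables with values in $[0,1]$ exceeds its mean by at least $\epsilon N$ with probability at most $e^{-2\epsilon^2N}$. The same bound holds for deviations below the mean. Here $\epsilon=1/12$.

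[12] Y. Aharonov, D. Z. Albert and L. Vaidman, *Physical Review Letters* 60, 1351 (1988).
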